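\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}[theorem]{Condition}

\begin{document}
\title[Dynamical degrees on blowups of threefolds]{A short proof that the dynamical degrees coincide on blowups of Fano or Picard number $1$ threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start from a smooth projective threefold which is Fano or of Picard number $1$, and blow up points and smooth curves finitely many times. Truong proved that, under a numerical restriction on the curves, every automorphism of the resulting threefold has equal first and second dynamical degrees. Later work of Lesieutre removes the restriction. We give an elementary half-page proof of the unrestricted statement: if the degrees were different, the orbit of a non-zero lattice point would converge to $0$. We also show that the entropy is zero unless one of the curves has a semistable normal bundle of degree $0$.
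\end{abstract}
\maketitle

\section{Introduction}

Suitable blowups of $\mathbb{P}^2$ carry automorphisms of positive entropy (Bedford--Kim \cite{BK}, McMullen \cite{M}). In dimension $3$, there are rational examples coming from quotients of tori (Oguiso--Truong \cite{OT}), while blowing up points of $\mathbb{P}^3$ gives none (Bayraktar--Cantat \cite{BC}, Truong \cite{T0}). The results discussed here grew out of a question of Bedford.

\medskip
{\bf Question 1.} Can a threefold obtained from $\mathbb{P}^3$ by successively blowing up points and smooth curves have an automorphism of positive entropy?
\medskip

All threefolds below are smooth, complex and projective. Let $N^1(X)$ and $N_1(X)$ be the real vector spaces of divisors and of curves on $X$, modulo numerical equivalence. The dynamical degrees $\lambda_1(f)$ and $\lambda_2(f)$ of $f\in \mathrm{Aut}(X)$ are the spectral radii of $f^*$ on these two spaces. Equivalently, $\lambda_k(f)$ is the growth rate of $(f^n)^*A^k.A^{3-k}$ for an ample class $A$. By Gromov and Yomdin \cite{G,Y}, the entropy of $f$ is $\log\max\{\lambda_1(f),\lambda_2(f)\}$.

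Throughout, we consider a sequence
\begin{equation}\label{tower}
\pi:X=X_m\rightarrow X_{m-1}\rightarrow\cdots\rightarrow X_0
\end{equation}
in which each map is the blowup of a point or of a smooth irreducible curve. Our aim is a simple proof of the following result.

\begin{theorem}\label{main}
If $X_0$ is Fano or has Picard number $1$, then $\lambda_1(f)=\lambda_2(f)$ for every $f\in\mathrm{Aut}(X)$.
\end{theorem}

The main result of Truong \cite{T} (see \cite{T0} for $\mathbb{P}^3$) is this statement for ``almost all'' sequences \eqref{tower}: each blown up curve $C\subset X_i$, of genus $g$, must satisfy $c_1(X_i).C\neq 2g-2$ or one of three other conditions, recalled in Section \ref{inherit}. If $\lambda_1>\lambda_2$, a leading nef eigenclass $\zeta$ satisfies $\zeta^2=\zeta.K_X=0$. Truong intersects these two equations with each exceptional divisor and compares the results. This comparison gives nothing when $c_1(X_i).C=2g-2$.

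Theorem \ref{main} as stated is a consequence of later work of Lesieutre \cite[Theorem 1.1]{L}. He shows that if $X_0$ has no automorphism of positive entropy, then any automorphism of $X$ of positive entropy preserves a non-trivial rational fibration. Such a fibration forces $\lambda_1=\lambda_2$, by the product formula for dynamical degrees (see \cite[Section 4]{OT}). This route gives more geometric information, but the construction of the fibration uses Hilbert schemes and a study of the local dynamics near invariant curves.

Our main idea is that when $\lambda_1>\lambda_2$, the whole subspace $\zeta.N^1(X)$ of $N_1(X)$ is contracted by $f_*$, and so contains no non-zero integral class. If $\zeta$ does not come from $X_0$, an exceptional divisor provides such a class. Thus all curves are treated alike, and no fibration is constructed. The proof needs neither the formulas for the Chern classes of a blowup, nor the genus or normal bundle of a center, nor the irrationality of $\lambda_1$.

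Two ingredients are borrowed. The eigenclass with $\zeta^2=\zeta.K_X=0$, and the plan of descending it to $X_0$, are due to Truong \cite{T0,T}. That $\zeta$ restricts to a multiple of a rational class on an exceptional ruled surface was observed and exploited by Lesieutre \cite{L}.

Combining the descent with another argument adapted from \cite{L} (Lemma \ref{square} below), we obtain a criterion for zero entropy.

\begin{theorem}\label{zero}
Let $X_0$ be Fano or of Picard number $1$. Assume that no curve blown up in \eqref{tower} has a semistable normal bundle of degree $0$. Then every automorphism of $X$ has zero entropy.
\end{theorem}

This does not settle Question 1. The results of \cite{T} allow more general $X_0$, described by the following conditions.

\begin{condition}[Truong]\label{cond}
A threefold $Y$ satisfies Condition A (respectively B) if every nef class $\xi$ with $\xi^2=0$, $\xi.c_2(Y)\leq 0$ and $\xi.K_Y^2\geq 0$ (respectively $\xi.K_Y=0$) is a real multiple of a rational class.
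\end{condition}

Our proofs cover these threefolds too.

\begin{theorem}\label{general}
The assumption on $X_0$ may be replaced by Condition B in Theorem \ref{main}, and by Condition A in Theorem \ref{zero}.
\end{theorem}

Section \ref{prelim} recalls standard facts, and Section \ref{proofs} contains the proofs. Section \ref{examples} gives examples and recovers the other blowup theorems of \cite{T}. Section \ref{ueno} concerns Ueno's threefold.

\section{Preliminaries on numerical classes and blowups}\label{prelim}

\subsection{Integral classes and nef classes}
We call a class in $N^1(X)$ integral if it is the class of a divisor, and a class in $N_1(X)$ integral if its intersection with every divisor is an integer. The integral classes form dual lattices, on which an automorphism $f$ acts bijectively. Hence $\lambda_1(f),\lambda_2(f)\geq 1$, and $\lambda_2(f)=\lambda_1(f^{-1})$ is the spectral radius of $f_*=(f^{-1})^*$ on $N^1(X)$.

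By the Perron--Frobenius theorem \cite{B}, if a linear map preserves a closed convex cone which has non-empty interior and contains no line, then its spectral radius is an eigenvalue with an eigenvector in the cone. So there is a nef class $\zeta\neq 0$ with $f^*\zeta=\lambda_1(f)\zeta$. Recall also that a non-zero nef class has positive degree with respect to any ample class.

Let $p:X\rightarrow Z$ be a birational morphism of threefolds and let $\zeta=p^*\xi$. If $\zeta$ is nef then so is $\xi$. For a smooth surface $E\subset Z$ and $G\in N^1(X)$, the projection formula gives
\begin{gather}
p_*(\zeta^2)=\xi^2,\qquad p_*(\zeta.K_X)=\xi.K_Z,\label{push}\\
\zeta.p^*E.G=\xi|_E.(p_*G)|_E.\label{proj}
\end{gather}
In particular, if $\xi|_E$ is integral then so is $\zeta.p^*E\in N_1(X)$.

\subsection{Blowup of a threefold at a point or along a smooth curve}\label{blow}
Let $\sigma:Z\rightarrow Y$ be such a blowup, $E$ its exceptional divisor, and $\ell\subset E$ a line in a fiber of $\sigma$. Then $E.\ell=-1$, and every $\xi\in N^1(Z)$ can be written as $\xi=\sigma^*\eta-\alpha E$, with $\alpha=\xi.\ell$ (see \cite[Chapter 4, Section 6]{GH}). When the center is a curve, we define an integer and an integral class on $E$ by
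\[
\gamma=-E^3,\qquad s=\gamma\ell-2E|_E.
\]
On the ruled surface $E$ we have $\ell^2=s^2=0$ and $s.\ell=2$. So $s,\ell$ is a basis of the two-dimensional space $N^1(E)$.

\begin{lemma}\label{ruled}
If $\xi^2=0$ and $\alpha\neq0$, then the center is a curve and $\xi|_E=\frac{\alpha}{2}s$.
\end{lemma}
\begin{proof}
If the center were a point, we would have $\xi^2.E=\alpha^2\neq0$. So it is a curve, and $\xi|_E=\frac{\alpha}{2}s+b\ell$ for some $b$. Then $0=\xi^2.E=2\alpha b$ gives $b=0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let $p_i:X\rightarrow X_i$ be the maps given by \eqref{tower}. Let $E_i$ be the exceptional divisor of $X_i\rightarrow X_{i-1}$, and put $D_i=p_i^*E_i$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the two degrees differ. Replacing $f$ by $f^{-1}$ if necessary, we have $\lambda:=\lambda_1(f)>\lambda_2(f)$. Choose a nef class $\zeta\neq0$ with $f^*\zeta=\lambda\zeta$. The map $f^*$ multiplies $\zeta^2$ by $\lambda^2$ and $\zeta.K_X$ by $\lambda$. Both factors exceed its spectral radius on $N_1(X)$, so
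\[
\zeta^2=\zeta.K_X=0.
\]
The spectral radius of $f_*$ on $N^1(X)$ is $\lambda_2(f)<\lambda$. Hence for every $D\in N^1(X)$,
\begin{equation}\label{key}
f_*^n(\zeta.D)=\zeta.(\lambda^{-n}f_*^nD)\longrightarrow 0\qquad (n\rightarrow+\infty).
\end{equation}
Since $f_*$ permutes the non-zero points of a lattice, \emph{$\zeta.D$ is never a non-zero integral class.}

Let $i$ be the smallest index such that $\zeta=p_i^*\xi$ for some $\xi\in N^1(X_i)$. The class $\xi$ is nef and non-zero, and $\xi^2=\xi.K_{X_i}=0$ by \eqref{push}.

Suppose that $i>0$. Then $\xi$ is not a pullback from $X_{i-1}$, so $\alpha=\xi.\ell>0$. By Lemma \ref{ruled}, after multiplying $\zeta$ by $2/\alpha$, the nef class $\xi|_{E_i}$ is integral and non-zero. By \eqref{proj}, the class $\zeta.D_i$ is integral, and $\zeta.D_i.p_i^*A>0$ for $A$ ample on $X_i$. We have just seen that this is impossible.

Therefore $i=0$. If $X_0$ has Picard number $1$, then $\xi$ is ample, which contradicts $\xi^2=0$. If $X_0$ is Fano, then $\xi.K_{X_0}^2>0$, which contradicts $\xi.K_{X_0}=0$.
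\end{proof}

When $\lambda_1(f)=\lambda_2(f)$ we lose \eqref{key}. The following substitute is a variant of the way Lesieutre \cite{L} controls the intersections of an exceptional divisor with its iterates.

\begin{lemma}\label{square}
Let $f^*\zeta=\lambda\zeta$, with $0\neq\zeta\in N^1(X)$ and $\lambda>1$. If $D\in N^1(X)$ is integral and $\zeta.D$ is a real multiple of an integral class, then $\zeta.D^2=0$.
\end{lemma}
\begin{proof}
Let $T=f^*$ on $N^1(X)$. A rational eigenvalue of a lattice automorphism is $\pm1$, so $\lambda^n$ is irrational for $n\geq1$. Rescale $\zeta$ so that $\zeta.D$ is integral. Then the numbers $a_n=\zeta.D.T^nD$, for $n\in\mathbb{Z}$, are integers. Applying $T^n$ to the three factors of $a_{-n}$ gives $a_{-n}=\lambda^na_n$. Hence $a_n=0$ for all $n\geq1$. As $T$ is invertible, the Cayley--Hamilton theorem expresses $D$ as a linear combination of the $T^nD$ with $n\geq1$. Thus $a_0=0$.
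\end{proof}

We need two more facts about the blowup of a curve $C\subset Y$ of genus $g$ with normal bundle $N$, in the notation of Section \ref{blow}. First,
\[
s.E|_E=\gamma=\deg N=2g-2-K_Y.C.
\]
Second, a line subbundle $L\subset N$ defines a section $\Gamma\subset E$ with $E.\Gamma=\deg L$, so that $s.\Gamma=\gamma-2\deg L$. Hence if $s$ is nef then $N$ is semistable.

\begin{proof}[Proof of Theorem \ref{zero}]
Suppose that $f$ has positive entropy. We may assume that $\lambda:=\lambda_1(f)\geq\lambda_2(f)$, so $\lambda>1$. Choose a nef class $\zeta\neq0$ with $f^*\zeta=\lambda\zeta$. Then $\zeta^2=0$ because $\lambda^2>\lambda_2(f)$, and $\zeta.K_X^2=0$ because $\zeta.K_X^2=\lambda\,\zeta.K_X^2$.

Assume that $\zeta=p_i^*\xi$ with $i>0$. We claim that $\xi$ is a pullback from $X_{i-1}$ and that $\zeta.D_i=0$. Write $\xi=\sigma^*\eta-\alpha E_i$. If $\alpha>0$, then by Lemma \ref{ruled} the center is a curve and $\xi|_{E_i}=\frac{\alpha}{2}s$. So $s$ is nef, and \eqref{proj} and Lemma \ref{square} give $0=\zeta.D_i^2=\alpha\gamma/2$. The normal bundle is then semistable of degree $0$, which is excluded. Hence $\alpha=0$. If the center is a point, it follows that $\xi|_{E_i}=0$. If it is a curve $C$, then $\xi|_{E_i}=(\eta.C)\ell$, and Lemma \ref{square} gives $0=\zeta.D_i^2=-\eta.C$. In both cases $\zeta.D_i=0$ by \eqref{proj}, as claimed.

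By descending induction, $\zeta=\pi^*\xi$ for a nef class $\xi\neq0$ on $X_0$ with $\xi^2=0$, and $\zeta.D_i=0$ for all $i$. Since $K_X-\pi^*K_{X_0}$ is a combination of the $D_i$, we get $\xi.K_{X_0}^2=\zeta.K_X^2=0$. As before, no such $\xi$ exists if $X_0$ is Fano or has Picard number $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Each of the two proofs uses the assumption on $X_0$ only at the very end. By then we have $\zeta=\pi^*\xi$, where $\xi$ is nef, $\xi^2=0$, and $\xi.K_{X_0}=0$ (respectively $\xi.K_{X_0}^2=0$). For a blowup $\sigma:Z\rightarrow Y$, the class $\sigma_*c_2(Z)$ is $c_2(Y)$ if the center is a point and $c_2(Y)+C$ if it is a curve $C$ \cite[Chapter 4, Section 6]{GH}. So $\pi_*c_2(X)-c_2(X_0)$ is effective, and
\[
\xi.c_2(X_0)\leq\zeta.c_2(X)=0,
\]
where the equality holds because $c_2(X)$ is $f$-invariant and $\lambda>1$. By Condition B (respectively A), $\zeta$ is a multiple of a rational class. Then $\lambda$ is a rational eigenvalue of a lattice automorphism, which contradicts $\lambda>1$.
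\end{proof}

\section{Examples}\label{examples}

\subsection{Points and lines in $\mathbb{P}^3$}
Blow up finitely many distinct points of $\mathbb{P}^3$, and then the strict transforms of some lines, assumed pairwise disjoint. A line through exactly $k$ of the points has $\gamma=2-2k$. By Theorem \ref{zero}, all automorphisms have zero entropy provided that $k\neq1$ for each line. Taking points of which no four are coplanar, and all the lines joining two of them, we obtain \cite[Theorem 3]{T}.

\subsection{The case $X_0=\mathbb{P}^2\times\mathbb{P}^1$}
Let $S$ be a blowup of $\mathbb{P}^2$ with an automorphism of positive entropy. As noted in \cite{T}, $S\times\mathbb{P}^1$ is a blowup of $X_0$ with an automorphism of positive entropy. The centers have trivial normal bundles. So the assumption on the curves in Theorem \ref{zero} cannot be dropped.

\subsection{Blowups which preserve Conditions A and B}\label{inherit}
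Theorems 4--8 of \cite{T} are phrased as assertions that certain blowups satisfy Condition A or B. They were not used above. For completeness we deduce them from Lemma \ref{ruled} here and in the next subsection, by a condensed form of Truong's computations.

Theorems 6--8 of \cite{T} say that each Condition passes from $Y$ to its blowup $Z$ if the center is a point, or a curve $C$ of one of the following types:
\begin{itemize}
\item[(a)] $K_Y.C$ is odd and $N$ is a direct sum of line bundles;
\item[(b)] $\gamma<0$ and the class of $C$ contains another effective cycle;
\item[(c)] $2S.C<\mu\gamma$ for an irreducible surface $S$ of multiplicity $\mu$ along $C$.
\end{itemize}
Condition B also passes to $Z$ if
\begin{itemize}
\item[(d)] $c_1(Y).C\neq2g-2$.
\end{itemize}

Let $\xi=\sigma^*\eta-\alpha E$ satisfy the hypotheses of the Condition on $Z$. If $\alpha>0$, then by Lemma \ref{ruled} the center is a curve, $s$ is nef, and $\eta.C=\alpha\gamma/2$. In case (a), $\gamma$ is odd, so $N$ is unstable and $s$ is not nef. In case (b), $C$ is equivalent to an effective real cycle not containing $C$. Taking strict transforms shows that $\eta$ is non-negative on such a cycle, which contradicts $\gamma<0$. In case (c), the strict transform of $S$ cuts out on $E$ an effective divisor whose product with $s$ is $2S.C-\mu\gamma<0$. In case (d), the hypothesis $\xi.K_Z=0$ contradicts
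\begin{equation}\label{KE}
\xi.K_Z.E=\tfrac{\alpha}{2}(2K_Y.C+\gamma)=\tfrac{\alpha}{2}(2g-2-c_1(Y).C).
\end{equation}
So $\xi=\sigma^*\eta$. Now use \eqref{push} together with
\[
\eta.K_Y^2=\xi.K_Z^2+\eta.C,\qquad \eta.c_2(Y)=\xi.c_2(Z)-\eta.C,
\]
where $C=0$ for a point. They show that $\eta$ satisfies the hypotheses of the Condition on $Y$. Hence $\eta$ and $\xi$ are multiples of rational classes.

\subsection{Points followed by disjoint curves}
In this subsection, $Y\rightarrow X_0$ is the blowup of distinct points, with exceptional planes $P_k$. Also, $X\rightarrow Y$ is the blowup of disjoint smooth curves $C_j$ of genus $g_j$, with exceptional divisors $F_j$. Omitting pullbacks, let $\xi=\eta-\sum\alpha_jF_j$ be a non-zero nef class on $X$ with $\xi^2=0$. For each $j$, either $\alpha_j=0$ and $\eta.C_j\geq0$, or $\alpha_j>0$ and $\eta.C_j=\alpha_j\gamma_j/2$ by Lemma \ref{ruled}.

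Suppose that $X_0$ has Picard number $1$, with an ample divisor $H$, and that the $C_j$ are strict transforms of disjoint smooth curves. Write $\eta=aH-\sum\beta_kP_k$. Pushing $\xi^2=0$ forward to $Y$ gives $\eta^2=\sum\alpha_j^2C_j$. Intersecting with $P_k$, we see that $\beta_k=\pm\alpha_j$ if $C_j$ meets $P_k$, and $\beta_k=0$ if no curve does. Intersecting with $H$ then shows that $a\neq0$. If $\alpha_j>0$, the relation $\eta.C_j=\alpha_j\gamma_j/2$ gives $0\neq aH.C_j\in\mathbb{Q}\alpha_j$. So all coefficients of $\xi$ lie in $\mathbb{Q}a$, and $X$ satisfies Conditions A and B. This is \cite[Theorem 4]{T}.

Suppose instead that $c_2(X_0)$ is positive on non-zero movable classes, that is, on non-zero pushforwards of nef classes from blowups. We have $\pi_*\xi\neq0$, since otherwise $-\xi$ would be effective. The formula $c_2(X)=c_2(X_0)+\sum(C_j+K_Y.F_j)$ gives
\[
\xi.c_2(X)=\pi_*\xi.c_2(X_0)+\sum_j(\eta.C_j+\alpha_jK_Y.C_j).
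\]
The $j$-th summand is non-negative if $\alpha_j=0$, and equals $\xi.K_X.F_j$ otherwise, by \eqref{KE}. Hence $\xi.c_2(X)>0$ if $\xi.K_X=0$, or if $c_1(Y).C_j\leq2g_j-2$ for all $j$. So $X$ satisfies Condition B, and under the last inequalities also Condition A. This is \cite[Theorem 5]{T}.

\section{An application to Ueno's threefold}\label{ueno}

Let $U$ be the resolution of $(\mathbb{C}/\mathbb{Z}[\sqrt{-1}])^3/\langle\sqrt{-1}\rangle$ obtained by blowing up the singular points. It is rational, and it inherits from the torus automorphisms with $\lambda_1\neq\lambda_2$ (see \cite[Section 5]{T}). By Theorem \ref{main}, $U$ is not an iterated smooth blowup of a Fano threefold or of a threefold of Picard number $1$. In particular, Question 2 of \cite{T} has a negative answer. This answer is already known from the work of Lesieutre \cite{L}, and from that of Bisi, Cascini and Tasin \cite{BCT}, who proved that $U$ is not the blowup of any smooth threefold along a smooth center.

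\begin{thebibliography}{99}
\bibitem{BC} T. Bayraktar and S. Cantat, \emph{Constraints on automorphism groups of higher dimensional manifolds}, J. Math. Anal. Appl. 405 (2013); arXiv:1212.3735.
\bibitem{BK} E. Bedford and K. Kim, \emph{Dynamics of rational surface automorphisms: linear fractional recurrences}, J. Geom. Anal. 19 (2009), 553--583.
\bibitem{B} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly 74 (1967), 274--276.
\bibitem{BCT} C. Bisi, P. Cascini and L. Tasin, \emph{A remark on the Ueno-Campana's threefold}, arXiv:1512.06639.
\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.
\bibitem{G} M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. 49 (2003), 217--235.
\bibitem{L} J. Lesieutre, \emph{Some constraints on positive entropy automorphisms of smooth threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018). Numbering as in arXiv:1503.07834.
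\bibitem{M} C. T. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES 105 (2007), 49--89.
\bibitem{OT} K. Oguiso and T. T. Truong, \emph{Explicit examples of rational and Calabi-Yau threefolds with primitive automorphisms of positive entropy}, J. Math. Sci. Univ. Tokyo 22 (2015), 361--385.
\bibitem{T0} T. T. Truong, \emph{On automorphisms of blowups of $\mathbb{P}^3$}, arXiv:1202.4224.
\bibitem{T} T. T. Truong, \emph{Automorphisms of blowups of threefolds being Fano or having Picard number $1$}, arXiv:1501.01515.
\bibitem{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.
\end{thebibliography}
\end{document}
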